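\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{mthm}{Theorem}
\newtheorem{mrem}{Remark}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A Sharp One-Sided Liouville Theorem for L\'evy Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
$$Lu=0\quad\mbox{in }\R^n,$$
where $L$ is any L\'evy operator whose symbol vanishes only at the origin. Let $P_t$ be its heat semigroup. If $L$ annihilates no nonconstant exponential $e^{\lambda\cdot x}$, as is the case for every symmetric $L$, we show that

{\em A solution $u$ is a polynomial if and only if $P_tu^-(x)$ grows, on average, at most polynomially in $(t,x)$.}

For the remaining operators, the same one-sided condition makes $u$ a polynomial plus a compensated mixture of exponentials.

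For symmetric $\alpha$-stable operators the condition reduces to $P_1u^-(0)<\infty$. When $n\ge2$, a bound $u\ge-g(|x|)$ gives a Liouville theorem for all these operators exactly when $\int_1^\infty g(r)r^{-1-\alpha}dr<\infty$. For the fractional Laplacian itself, we classify the solutions with no sign or growth assumption.
\end{abstract}

\section{Introduction}

In its strong classical form, Liouville's theorem reads:

{\em A harmonic function in $\R^n$ whose negative part has polynomial growth is a polynomial.}

Zhuo, Chen, Cui and Yuan \cite{ZCCY} considered $(-\Delta)^{\alpha/2}$, $0<\alpha<2$, on the space
$$L_\alpha=\Big\{u:\ \int_{\R^n}|u(x)|(1+|x|)^{-n-\alpha}dx<\infty\Big\},$$
and showed that $\alpha$-harmonic functions bounded on one side are constant; see also the earlier paper \cite{BKN}. Our aim is to obtain the strong form of the theorem for every L\'evy operator, under a hypothesis that is necessary as well as sufficient.

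A L\'evy operator has the form
$$L\varphi(x)=\operatorname{tr}(A\nabla^2\varphi(x))+b\cdot\nabla\varphi(x)+\int\big(\varphi(x+y)-\varphi(x)-1_{|y|\le1}\,y\cdot\nabla\varphi(x)\big)\nu(dy),$$
where $A\ge0$ and $\nu$ is a nonnegative measure with $\int\min(1,|y|^2)\,d\nu<\infty$. It generates a L\'evy process $X_t$, and we write
$$P_tf(x)=\E f(x+X_t),\qquad \E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)},\qquad Jf(x)=\int_{|y|>1}f(x+y)\nu(dy).$$
Throughout, we assume that
\begin{equation}\label{nd}
\psi(\xi)\ne0\quad\mbox{for }\xi\neq0 .
\end{equation}
Otherwise some $\cos(\xi\cdot x)$ is a nonconstant bounded solution.

As in \cite{GK}, we call $u$ {\em $L$-harmonic} if $u$ and $J|u|$ are locally integrable and $\int u\,L^*\varphi=0$ for all $\varphi\in C_c^\infty(\R^n)$, where $L^*$ is the formal adjoint. Functions equal almost everywhere are identified. A continuous function that is $\alpha$-harmonic in the pointwise sense of \cite{ZCCY} is also harmonic in this sense, since by the maximum principle it equals its Poisson integral in every ball. Let
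$$\Lambda=\{\lambda\in\R^n:\ e^{\lambda\cdot x}\mbox{ is $L$-harmonic}\}.$$
If $L$ is symmetric, then $\Lambda=\{0\}$, because $\lambda\cdot A\lambda+\int(\cosh(\lambda\cdot y)-1)\,d\nu=0$ forces $\psi(\lambda)=0$.

We say that a function $f\ge0$ is {\em $L$-tempered} if, for some $N\ge0$,
\begin{equation}\label{temp}
\liminf_{R\to\infty}R^{-N}M_f(R)<\infty,\qquad M_f(R)=\int_0^R\!\!\int_{B_R}P_tf(x)\,dx\,dt .
\end{equation}
With $u^-=\max(-u,0)$, our main result is the following.

\begin{mthm}\label{t1}
Let $n\geq1$, let $L$ satisfy (\ref{nd}), and let $u$ be $L$-harmonic.

i) $u$ is a polynomial if and only if $|u|$ is $L$-tempered.

ii) If $\Lambda=\{0\}$, in particular if $L$ is symmetric, then $u$ is a polynomial if and only if $u^-$ is $L$-tempered.
\end{mthm}

Part ii) clearly fails when $\Lambda\ne\{0\}$. The exponentials are the only obstruction.

\begin{mthm}\label{t2}
Let $L$ satisfy (\ref{nd}), let $u$ be $L$-harmonic, and let $u^-$ be $L$-tempered. Then there are a polynomial $u_0$, an integer $m$ and a nonnegative measure $\omega$ such that
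\begin{equation}\label{rep}
u(x)=u_0(x)+\int_{\Lambda\setminus\{0\}}\Big(e^{\lambda\cdot x}-1_{|\lambda|<1}\sum_{j<2m}\frac{(\lambda\cdot x)^j}{j!}\Big)\omega(d\lambda).
\end{equation}
\end{mthm}

\begin{mrem}\rm
i) After \cite{ZCCY}, Fall \cite{Fa} and Chen, D'Ambrosio and Li \cite{CDL} proved that all $\alpha$-harmonic functions in $L_\alpha$ are affine. Anisotropic versions are in \cite{FW,RS}. Bounded solutions for general $L$ were treated in \cite{ADEJ,BS}.

ii) The closest work is that of Grzywny and Kwa\'snicki \cite{GK}. Extending \cite{De,BS}, they show that nonnegative solutions are mixtures of exponentials, and we use this result. For signed solutions they give sufficient conditions based on Wiener's lemma, as do Berger, Schilling and Shargorodsky \cite{BSS}. These conditions combine two-sided control of $u$ with a matching assumption on $\nu$ or $\psi$. In Theorem \ref{t1} ii) and Theorem \ref{t2}, no bound on $u^+$ is assumed, and $u$ is not supposed to be a tempered distribution.

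iii) For example, suppose that $\gamma\geq0$ and $\int_{|y|>1}|y|^\gamma d\nu<\infty$. Solutions with $|u|\le C(1+|x|)^\gamma$ are polynomials by \cite{BSS,GK}; see also \cite{Ku}. Since $\E|X_t|^\gamma\le C(1+t)^{\gamma+1}$, our theorems need only $u\ge-C(1+|x|)^\gamma$.
\end{mrem}

We next apply Theorem \ref{t1} to the symmetric stable operators
\begin{equation}\label{st}
L\varphi(x)=\int_{S^{n-1}}PV\!\int_{\R}\frac{\varphi(x+r\theta)-\varphi(x)}{|r|^{1+\alpha}}\,dr\,\mu(d\theta),\qquad 0<\alpha<2 .
\end{equation}
Here $\mu$ is any finite, nonnegative, even measure not supported in a hyperplane. Surface measure gives a multiple of $-(-\Delta)^{\alpha/2}$. For these operators a single integral decides the question.

\begin{mthm}\label{t3}
Let $L$ be given by (\ref{st}), and let $p$ be the density of $X_1$. An $L$-harmonic function $u$ is a polynomial if and only if
$$\int_{\R^n}u^-(x)\,p(x)\,dx<\infty .$$
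A polynomial $u$ is $L$-harmonic if and only if $\partial_\theta^{\lceil\alpha\rceil}u=0$ for all $\theta\in\supp\mu$.
\end{mthm}

The size of $p$ is determined for every $\mu$ in Proposition \ref{heat}. We also find the exact pointwise threshold.

\begin{mthm}\label{t4}
Let $n\ge2$, let $L$ be given by (\ref{st}), and let $g:[0,\infty)\to(0,\infty)$ be nondecreasing.

i) If $\int_1^\infty g(r)r^{-1-\alpha}dr<\infty$, then every $L$-harmonic function with $u(x)\ge-g(|x|)$ is affine, and is constant when $\alpha\le1$.

ii) If the integral diverges and the atoms of $\mu$ are dense in $S^{n-1}$, then there is a continuous $L$-harmonic function $u\in L_\alpha$ with $|u(x)|\le g(|x|)$ which is not a polynomial.
\end{mthm}

\begin{mrem}\rm
i) Ros-Oton and Serra \cite{RS} assume $|u|\le C(1+|x|)^\beta$ with $\beta<\alpha$. Two-sided bounds by submultiplicative functions are treated in \cite{BSS,GK}.

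ii) In part ii), $\mu$ can be arbitrarily close to surface measure in total variation. Thus the theorem of \cite{Fa,CDL} does not survive small perturbations among stable operators. An earlier counterexample in \cite{GK} concerns a non-stable operator with very sparse jumps. The idea of correcting errors by distant masses comes from that example and from \cite{DSV1}. We do not characterize the measures $\mu$ for which non-polynomial solutions exist.
\end{mrem}

Finally, we return to the fractional Laplacian and drop the assumption $u\in L_\alpha$ by taking a principal value at infinity as well. The truncation
$$\Delta_R\varphi(x)=PV\int_{|y|<R}\frac{\varphi(x+y)-\varphi(x)}{|y|^{n+\alpha}}\,dy$$
acts on all distributions. If $u\in L_\alpha$, then $\Delta_Ru$ converges to a multiple of $(-\Delta)^{\alpha/2}u$ as $R\to\infty$.

\begin{mthm}\label{t5}
Let $u\in L^1_{loc}(\R^n)$. Then $\Delta_Ru\to0$ in the sense of distributions as $R\to\infty$ if and only if $\Delta u=0$.
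\end{mthm}

So every Liouville theorem for $\Delta$ transfers to $(-\Delta)^{\alpha/2}$. A different extension, to functions of polynomial growth and modulo polynomials, is given in \cite{DSV2}.

Theorems \ref{t1} and \ref{t2} are proved in Section 2. Section 3 contains the proofs of Theorem \ref{t3} and Theorem \ref{t4} i). The counterexample and Theorem \ref{t5} are in Section 4.

\section{The proof of the Liouville Theorem}

We identify a measure $\kappa$ with the operator $\kappa f(x)=\int f(x+y)\kappa(dy)$, so products of measures are convolutions and commute. By $\rho$ we denote a smooth nonnegative mollifier supported in $B_1$. Put
$$D_af=f(\cdot+a)-f,\qquad Q=\int_0^1P_t\,dt,\qquad \Sigma=\supp Q .$$
The main point is that a bound on $u^-$ gives a sign to high differences of $u$.

\begin{pro}\label{key}
Let $u$ be $L$-harmonic, let $u^-$ satisfy (\ref{temp}), and let $m>N+1$ be an integer. Then $D_a^{2m}u\ge0$ for every $a\in\Sigma$.
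\end{pro}

The proof adapts the use of Bernstein polynomials in the theorems of Hausdorff and de Finetti \cite[Chapter VII]{Fe}.
\medskip

{\bf Proof.} Let $v=\rho*\rho*u$. There are three steps.
\medskip

{\bf Step 1.} We show that $P_s|v|(x)$ is locally bounded in $(s,x)$ and that $P_sv=v$.

Let $w$ be either $\rho*u$ or $v$. Then $w$ is smooth, $J|w|$ is locally bounded, and $Lw=0$ pointwise. Let $\tau_r$ be the exit time of $X$ from $B_r$. The compensation formula for the jumps larger than $1$ gives
$$\E|w(x+X_{s\wedge\tau_r})|\le\sup_{B_{r+1}(x)}|w|+s\sup_{B_{r+1}(x)}J|w|<\infty .$$
Take smooth compactly supported cutoffs $0\le\chi_j\le1$, equal to $1$ on $B_j$. On $B_r(x)$ we have, for large $j$, $L(\chi_jw)=-J((1-\chi_j)w)$, which tends to $0$ boundedly. Dynkin's formula for $\chi_jw$ therefore yields, in the limit,
\begin{equation}\label{dyn}
w(x)=\E\,w(x+X_{s\wedge\tau_r}).
\end{equation}

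Since $M_{u^-}$ is nondecreasing, it is finite everywhere. Hence $P_tu^-\in L^1_{loc}$ for almost every $t$. Fix such a $t$, and choose $K$ with $\PP(\sup_{s\le t}|X_s|<K)\ge\frac12$. Let $h\ge0$ be locally integrable. The strong Markov property, at the first time that $(\rho*h)(x+X_s)$ exceeds $\gamma$, gives the Ottaviani-type inequality
$$\PP\Big(\sup_{s\le t}(\rho*h)(x+X_s)>\gamma\Big)\le2\,\PP\Big(\sup_{B_K(x+X_t)}\rho*h\ge\gamma\Big).$$
Integrating in $\gamma$, we get
\begin{equation}\label{max}
\E\sup_{s\le t}(\rho*h)(x+X_s)\le2\|\rho\|_\infty\int_{B_{K+1}(x)}P_th .
\end{equation}

First take $w=\rho*u$, so that $|w|\le w+2\rho*u^-$. By (\ref{dyn}), (\ref{max}) and Fatou's lemma as $r\to\infty$,
$$P_t|w|(x)\le w(x)+4\|\rho\|_\infty\int_{B_{K+1}(x)}P_tu^- .$$
Thus $P_t|w|$ is locally bounded. Since $|v|\le\rho*|w|$, inequality (\ref{max}) with $h=|w|$ shows that $\E\sup_{s\le t}|v(x+X_s)|$ is locally bounded. We may now let $r\to\infty$ in (\ref{dyn}) for $v$, by dominated convergence. As $t$ can be arbitrarily large, Step 1 follows.

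In particular, $Q^i|v|$ is locally bounded and $Q^iv=v$ for all $i$. A sum of $i\geq 1$ independent uniform variables on $[0,1]$ has density at most $1$, so $Q^i\le\int_0^iP_t\,dt$. Therefore
\begin{equation}\label{Qi}
\int_{B_R}Q^iv^-\le M_{u^-}(R+2),\qquad 1\le i\le R .
\end{equation}

{\bf Step 2.} Fix $a\in\Sigma$ and $0<\delta<1$. Let $\kappa$ be the normalized restriction of $Q$ to $B_\delta(a)$, and let $c=\frac12Q(B_\delta(a))\in(0,\frac12]$. Then
$$Q=c\kappa+(1-c)\eta$$
with a probability measure $\eta$. We show that, for infinitely many integers $k$,
\begin{equation}\label{all}
\int_{B_k}\kappa^{k-l}\eta^{l}v^-\le Ck^{N+1}\qquad\mbox{for all }0\le l\le k,
\end{equation}
where $C$ does not depend on $k$ or $l$.

The binomial law with parameters $(i,1-c)$ has a mode at $\lfloor(i+1)(1-c)\rfloor$. This number equals $1$ at $i=1$, is at least $k$ at $i=2k$, and increases by at most $1$ at each step. So each $l\in\{1,\dots,k\}$ is a mode for some $i\in\{l,\dots,2k\}$. For that $i$, the binomial expansion of $Q^i$ gives
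$$\kappa^{i-l}\eta^l\le(2k+1)\,Q^i .$$
For $l=0$ the same holds with $i=1$, once $2k+1\ge1/c$.

The measure $\kappa$ is supported in $B_d$, where $d=|a|+1$. Hence, for $f\ge0$,
$$\int_{B_R}\kappa^jf\le\int_{B_{R+jd}}f,\qquad \int_{B_R}f\le\int_{B_{R+jd}}\kappa^jf .$$
Together with (\ref{Qi}), these inequalities give
$$\int_{B_k}\kappa^{k-l}\eta^lv^-\le\int_{B_{2dk}}\eta^lv^-\le\int_{B_{4dk}}\kappa^{i-l}\eta^lv^-\le(2k+1)M_{u^-}(4dk+2).$$
Take $k=\lfloor(R-2)/(4d)\rfloor$, with $R\to\infty$ along a sequence on which $M_{u^-}(R)\le CR^N$. This proves (\ref{all}).
\medskip

{\bf Step 3.} Let $b_{k,j}=\binom kjc^j(1-c)^{k-j}$, and define
$$v_k=\sum_{j=0}^k\Big(\frac j{ck}-1\Big)^{2m}b_{k,j}\,\kappa^j\eta^{k-j}v .$$
All the integrals converge absolutely, by Step 1. Write $(j)_i=j(j-1)\cdots(j-i+1)$. For $i\le k$, the binomial theorem gives
$$\sum_{j=0}^k(j)_i\,b_{k,j}\,\kappa^j\eta^{k-j}v=(k)_i\,c^i\kappa^iQ^{k-i}v=(k)_i\,c^i\kappa^iv .$$
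Now $j^i$ is $(j)_i$ plus a fixed linear combination of lower falling factorials. Therefore
$$\sum_{j=0}^k\Big(\frac j{ck}\Big)^ib_{k,j}\,\kappa^j\eta^{k-j}v\to\kappa^iv\qquad\mbox{as }k\to\infty,$$
locally uniformly. It follows that $v_k\to(\kappa-I)^{2m}v$ locally uniformly.

On the other hand, the $2m$-th central moment of the binomial law is $O(k^m)$. For the integers $k$ in (\ref{all}), we obtain
$$\int_{B_k}v_k^-\le Ck^{N+1}\sum_{j=0}^k\Big(\frac j{ck}-1\Big)^{2m}b_{k,j}\le Ck^{N+1-m}\to0 .$$
Hence $(\kappa-I)^{2m}v\ge0$. Letting $\delta\to0$ gives $D_a^{2m}v\ge0$. Letting $\rho$ tend to the Dirac mass gives $D_a^{2m}u\ge0$. \hfill$\Box$
\medskip

We also need a version of Montel's theorem on differences.

\begin{lem}\label{mon}
The set $\Sigma$ contains a basis $a_1,\dots,a_n$ of $\R^n$. If $w\in L^1_{loc}$ and, for some $M$, $D_a^Mw=0$ for all $a\in\Sigma$, then $w$ is a polynomial.
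\end{lem}

{\bf Proof.} Suppose that $e^{ia\cdot\xi}=1$ for all $a\in\Sigma$. Then $\int_0^1e^{-t\psi(\xi)}dt=1$. Since $|e^{-t\psi}|\le1$, we get $\psi(\xi)=0$, and so $\xi=0$. In particular, $\Sigma$ spans $\R^n$.

Assume first that $w$ is smooth. For each $x$, the function $w(x+\sum k_ia_i)$ of $k\in\mathbb Z^n$ is a polynomial of degree less than $M$ in each variable. Its coefficients are locally bounded in $x$. Hence $|w|\le C(1+|x|)^{nM}$. Since $(e^{ia\cdot\xi}-1)^M\widehat w=0$ for all $a\in\Sigma$, the distribution $\widehat w$ is supported at the origin. So $w$ is a polynomial of degree at most $nM$. The general case follows by mollification. \hfill$\Box$
\bigskip

{\bf The Proof of Theorem \ref{t2}.} We use the following result.

\begin{pro}[{\cite[Theorem 1.1]{GK}}]
Under (\ref{nd}), every nonnegative $L$-harmonic function equals $\int_\Lambda e^{\lambda\cdot x}\omega(d\lambda)$ for a unique nonnegative measure $\omega$.
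\end{pro}

For $a\in\Sigma$, the function $D_a^{2m}u$ is $L$-harmonic, and it is nonnegative by Proposition \ref{key}. Let $\omega_a$ be its representing measure, and put $h_a(\lambda)=(e^{\lambda\cdot a}-1)^{2m}$. Computing $D_a^{2m}D_{a'}^{2m}u$ in two ways and using uniqueness, we find
$$h_{a'}\,\omega_a=h_a\,\omega_{a'},\qquad a,a'\in\Sigma .$$
Since $a_1,\dots,a_n$ is a basis, $H=\sum_ih_{a_i}\ge c\min(1,|\lambda|^{2m})$. Define $\omega=H^{-1}\sum_i\omega_{a_i}$ on $\Lambda\setminus\{0\}$. On this set, $\omega_a=h_a\omega$ for every $a\in\Sigma$. Moreover,
$$\int\min(1,|\lambda|^{2m})\,e^{\lambda\cdot x}\,\omega(d\lambda)<\infty$$
for almost every $x$, and hence for every $x$ by convexity.

Consequently the integral in (\ref{rep}) defines a locally bounded function $U$, and $D_a^{2m}(u-U)$ is the constant $\omega_a(\{0\})$. By Lemma \ref{mon} with $M=2m+1$, $u-U$ is a polynomial. \hfill$\Box$
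\bigskip

{\bf The Proof of Theorem \ref{t1}.} If $|u|$ is $L$-tempered, then Proposition \ref{key} applies to both $u$ and $-u$. So $D_a^{2m}u=0$ for $a\in\Sigma$, and $u$ is a polynomial by Lemma \ref{mon}. If $\Lambda=\{0\}$ and $u^-$ is $L$-tempered, then $u$ is a polynomial by Theorem \ref{t2}.

Conversely, let $u\neq0$ be an $L$-harmonic polynomial of degree $d$. Its translates span a finite-dimensional space $V$, on which we fix a norm. The translates $u(x+\cdot)$ with $J|u|(x)<\infty$ already span $V$, since such $x$ are dense. Thus every element of $V$ is $\nu$-integrable on $\{|y|>1\}$.

Let $T_y=I+D_y$ be translation on $V$. As functions of $y$, its matrix entries belong to $V$. So $\|T_y\|$ is locally bounded, submultiplicative, and $\nu$-integrable on $\{|y|>1\}$. Every such function has finite expectation at $X_1$ \cite[Theorem 25.3]{Sa}.

Now $T_{X_k}=\prod_{i=1}^k(I+D_{X_i-X_{i-1}})$ has independent factors, and a product of more than $d$ differences vanishes on $V$. Expanding the product gives $\E\|T_{X_k}\|\le Ck^d$. Hence
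\begin{equation}\label{nec}
P_k|u|(x)\le Ck^d(1+|x|)^d,\qquad k=1,2,\dots
\end{equation}
Finally, for $f\ge0$ and $t\le s$, the semigroup property gives
\begin{equation}\label{later}
\int_{B_R}P_tf\le2\int_{B_{R+K}}P_sf\qquad\mbox{whenever }\ \PP(|X_{s-t}|\le K)\ge\tfrac12 .
\end{equation}
Taking $s=\lceil t\rceil$ and a fixed large $K$, we conclude that $|u|$, and hence $u^-$, is $L$-tempered. \hfill$\Box$

\section{Applications}

In this section $L$ is given by (\ref{st}). Its exponent $\psi(\xi)=c_\alpha\int|\xi\cdot\theta|^\alpha\mu(d\theta)$ is comparable to $|\xi|^\alpha$, and $X_t$ has density $p_t(x)=t^{-n/\alpha}p(t^{-1/\alpha}x)$.

Put $\langle r\rangle=\max(1,|r|)$. Let $\sigma_\theta$ be the image of the measure $\langle r\rangle^{-1-\alpha}dr$ on $\R$ under $r\mapsto r\theta$, and let $\sigma=\int\sigma_\theta\,\mu(d\theta)$. Bounds for $p$ in terms of the dimensions of $\mu$, and sharp orders for several classes of $\mu$, are due to Watanabe \cite{Wa}. We need an estimate valid for all $\mu$.

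\begin{pro}\label{heat}
There is $C=C(n,\alpha,\mu)$ such that, for all $x,y\in\R^n$,
$$C^{-1}\sigma^{*n}(B_1(x))\le p(x)\le C\sigma^{*n}(B_1(x)),$$
\begin{equation}\label{dbl}
p_2(x)\le Cp(x),\qquad p(y-x)\le C(1+|x|)^{n(1+\alpha)}p(y).
\end{equation}
\end{pro}

{\bf Proof.} {\bf Step 1.} We first show that
\begin{equation}\label{car}
\sigma^{*(n+1)}\le C\sigma^{*n},
\end{equation}
by eliminating one jump as in Carath\'eodory's theorem on convex hulls.

Given $\theta_1,\dots,\theta_{n+1}$, choose $a\in\R^{n+1}\setminus\{0\}$ with $\sum a_i\theta_i=0$. Divide $\R^{n+1}$ according to the first index $j$ that maximizes $|a_j|/\langle r_j\rangle$. On the $j$-th piece, $a_j\ne0$, and we put $r_i'=r_i-r_ja_i/a_j$. Then
$$\sum_ir_i\theta_i=\sum_{i\ne j}r_i'\theta_i,\qquad |r_i'-r_i|\le\langle r_i\rangle .$$
In particular, $\langle r_i\rangle^{-1-\alpha}\le2^{1+\alpha}\langle r_i'\rangle^{-1-\alpha}$. For fixed $r_j$, the change of the other variables is a translation. Therefore
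$$\sigma_{\theta_1}*\cdots*\sigma_{\theta_{n+1}}\le2^{n(1+\alpha)}\int_\R\langle r\rangle^{-1-\alpha}dr\ \sum_{j=1}^{n+1}\ \mathop{*}_{i\ne j}\sigma_{\theta_i}.$$
Integration in $\theta_1,\dots,\theta_{n+1}$ gives (\ref{car}).
\medskip

{\bf Step 2.} Let $q(x)=(1+|x|)^{-n(1+\alpha)}$ and $W=q*\sigma^{*n}$. We show that $p$ is comparable to $W$.

For small $\varepsilon>0$, the set where $|\det(\theta_1,\dots,\theta_n)|\ge\varepsilon$ has positive $\mu^{\otimes n}$-measure. On this set, $\sigma_{\theta_1}*\cdots*\sigma_{\theta_n}$ has density at least $cq$. Hence
\begin{equation}\label{low}
q(x)\,dx\le C\sigma^{*n}.
\end{equation}
It follows that $q\le Cq*q\le CW$. By (\ref{car}), we then have $q*\sigma^{*k}\le C^{k+1}W$ for all $k\ge0$.

The measure $\nu-\sigma$ is nonnegative, even, and supported in $\overline{B_1}$. Its exponent $\psi_0$ is real and smooth, has polynomially bounded derivatives, and satisfies $\psi_0\ge c|\xi|^\alpha-C$. So the density $p^0$ with Fourier transform $e^{-\psi_0}$ is a Schwartz function with $p^0(0)>0$. Thus $c1_{B_\delta}\le p^0\le Cq$ for some $\delta\in(0,1)$. From
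$$p=e^{-\sigma(\R^n)}\sum_{k\ge0}\frac{p^0*\sigma^{*k}}{k!}$$
we get $p\le CW$. Keeping only the term $k=2n$ and using (\ref{low}), we get
$$p\ge c\,1_{B_\delta}*\sigma^{*2n}\ge c\,1_{B_\delta}*q*\sigma^{*n}\ge cW .$$

In the same way, $cW\le1_{B_1}*\sigma^{*2n}\le C1_{B_1}*\sigma^{*n}\le CW$, which proves the first assertion. By (\ref{low}) and (\ref{car}),
$$p_2=p*p\le Cq*q*\sigma^{*2n}\le Cq*\sigma^{*3n}\le CW .$$
The last inequality in (\ref{dbl}) holds for $q$, hence for $W$, and hence for $p$. \hfill$\Box$
\bigskip

{\bf The Proof of Theorem \ref{t3}.} Suppose that $\int u^-p<\infty$. By scaling, (\ref{dbl}) gives $p_{2t}\le Cp_t$ for all $t>0$. So there is $N_0$ such that, for $R=2^j$ with $j\geq1$,
$$P_Ru^-(x)\le CR^{N_0}(1+|x|)^{n(1+\alpha)}\int u^-p .$$
Apply (\ref{later}) with $s=R$ and $K=CR^{1/\alpha}$. We find that $u^-$ is $L$-tempered, so $u$ is a polynomial by Theorem \ref{t1}. The converse is (\ref{nec}) with $k=1$ and $x=0$.

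Let $u$ be an $L$-harmonic polynomial, and take a countable dense set of points $x$ with $J|u|(x)<\infty$. For $\mu$-almost every $\theta$ and all these $x$, the polynomial $r\mapsto u(x+r\theta)$ has degree less than $\alpha$. By continuity, $\partial_\theta^{\lceil\alpha\rceil}u=0$ for all $\theta\in\supp\mu$. Conversely, this condition makes $J|u|$ locally bounded and makes each inner integral in (\ref{st}) vanish. \hfill$\Box$
\bigskip

{\bf The Proof of Theorem \ref{t4} i).} Since $\PP(|X_1|>r)\le Cr^{-\alpha}$, we have
$$\int u^-p\le g(1)+C\sum_{j\ge0}2^{-j\alpha}g(2^{j+1})<\infty .$$
So Theorem \ref{t3} applies. Take coordinates with respect to a basis contained in $\supp\mu$. If $\alpha\le1$, then $u$ is constant. If $\alpha>1$, then $u$ is affine in each coordinate.

Suppose that $u$ has degree $d\ge2$. Its leading homogeneous part has mean zero on $\{-1,1\}^n$ and does not vanish identically there. Hence $u\le-c|x|^d$ far out along some ray. This is impossible, because $g(r)=o(r^\alpha)$. \hfill$\Box$

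\section{Beyond the growth threshold}

{\bf The Proof of Theorem \ref{t4} ii).} Let $\Pi_\theta$ be the orthogonal projection onto $\theta^\perp$. Let $C_b^\infty$ be the space of smooth functions that are bounded together with all their derivatives. For $j=0,1,\dots$, put
$$\|w\|_j=\sup_{\R^n}\frac{|w(x)|}{g(|x|)}+\int\frac{|w(x)|}{(1+|x|)^{n+\alpha}}dx+\sup_{B_j}J|w| .$$
Here $B_0=\emptyset$, and the last term is omitted when $j=0$. Note that $\|w\|_j\le C\|w\|_\infty$.
\medskip

{\bf Claim.} {\em If $S\in C_b^\infty$ and $LS=0$ in $B_j$, then there is $w\in C_b^\infty$, with $\|w\|_j$ as small as we wish, such that $L(S+w)=0$ in $B_{j+1}$.}
\medskip

Let $F=-LS$, $K=\overline{B_{j+2}}$ and $\delta>0$.
\medskip

{\bf Step 1.} We find finitely many atoms $\theta_i$ of $\mu$, and functions $h_i\in C_c^\infty(\theta_i^\perp)$ vanishing on $B_j\cap\theta_i^\perp$, such that
\begin{equation}\label{ridge}
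\sup_{x\in K}\Big|F(x)-\sum_ih_i(\Pi_{\theta_i}x)\Big|<\delta .
\end{equation}

By the Hahn--Banach theorem, it is enough to show that a signed measure $\beta$ on $K$ which annihilates all such functions $h\circ\Pi_\theta$ also annihilates $F$. If $h\in C_c^\infty(\R^n)$ vanishes on $B_j$, then $\int h(\Pi_\theta x)\,d\beta=0$ for all atoms $\theta$. By continuity this holds for every $\theta$.

When $j=0$, all projections of $\beta$ vanish, so $\beta=0$. When $j\ge1$, all projections are supported in $\overline{B_j}$. Let $\rho_\varepsilon$ be a mollifier supported in $B_\varepsilon$. Then $\rho_\varepsilon*\beta$ integrates to zero over every line, and hence every hyperplane, at distance greater than $j+\varepsilon$ from the origin. Helgason's support theorem \cite[Chapter I, Theorem 2.6]{He} says that a function in $C_c^\infty$ with this property vanishes outside $\overline{B_{j+\varepsilon}}$. So $\beta$ is supported in $\overline{B_j}$, where $F=0$. This proves (\ref{ridge}).
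\medskip

{\bf Step 2.} We produce each term in (\ref{ridge}) from a function supported in a distant tube.

Since $\int_1^\infty g(s)s^{-1-\alpha}ds=\infty$, for every $R>1$ there is $\zeta_R\in C_c^\infty((R,\infty))$ with
$$0\le\zeta_R\le g/R,\qquad\int\zeta_R(s)s^{-1-\alpha}ds=1 .$$
For one pair $(\theta,h)=(\theta_i,h_i)$, let
$$T_R(x)=\frac{h(\Pi_\theta x)\,\zeta_R(x\cdot\theta)}{2\mu(\{\theta\})}.$$
This function vanishes on $B_R$, so $LT_R=JT_R$ on $K$ for large $R$. For $x\in K$, the directions $\pm\theta$ contribute to $JT_R(x)$ the amount
$$h(\Pi_\theta x)\int\zeta_R(s)(s-x\cdot\theta)^{-1-\alpha}ds=h(\Pi_\theta x)+O(1/R).$$
Another direction $\theta'$ can contribute only if $0<|\Pi_\theta\theta'|\le C/R$. The $\mu$-measure of this set of directions tends to $0$. For each of them,
$$\int_\R\frac{\zeta_R(x\cdot\theta+r\,\theta'\cdot\theta)}{|r|^{1+\alpha}}\,dr=|\theta'\cdot\theta|^\alpha\int\zeta_R(s)(s-x\cdot\theta)^{-1-\alpha}ds\le2$$
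when $R$ is large. The same computation applies to $|T_R|$. Hence, uniformly on $K$,
$$LT_R\to h\circ\Pi_\theta,\qquad J|T_R|\to|h\circ\Pi_\theta| .$$
The second limit vanishes on $B_j$. Since $g$ is nondecreasing, we also have
$$|T_R(x)|\le\frac CR\,g(|x|),\qquad\int\frac{|T_R(x)|}{(1+|x|)^{n+\alpha}}dx\le CR^{1-n}.$$
So $\|T_R\|_j\to0$. Summing over $i$ and taking $R$ large, we obtain $T\in C_c^\infty$ with $\|T\|_j<\delta$ and $|F-LT|<2\delta$ on $K$.
\medskip

{\bf Step 3.} We remove the remaining error and iterate.

Let $0\le\chi\le1$ be a smooth cutoff supported in $K$ and equal to $1$ on $B_{j+1}$. Put
$$e=\chi\,(F-LT),\qquad G=\int_0^\infty P_te\,dt .$$
We have $\|P_te\|_\infty\le\min(\|e\|_\infty,Ct^{-n/\alpha}\|e\|_1)$, and likewise for the derivatives of $e$. As $n>\alpha$, it follows that $G\in C_b^\infty$, $LG=-e$ and $\|G\|_\infty\le C_j\delta$. The function $w=T-G$ satisfies $Lw=F$ in $B_{j+1}$, and $\|w\|_j\le C_j\delta$. This proves the Claim.

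Choose $S_0\in C_c^\infty(B_1)$ with $0\le S_0\le S_0(0)=g(0)/2$, and let $\varepsilon=g(0)/(8g(1))$. The Claim gives successively $S_1,S_2,\dots\in C_b^\infty$ with
$$LS_j=0\ \mbox{ in }B_j,\qquad\|S_{j+1}-S_j\|_j\le\varepsilon2^{-j-1}.$$
This sequence converges in each norm $\|\cdot\|_j$. Its limit $u$ is therefore continuous, belongs to $L_\alpha$, and is $L$-harmonic. Moreover $|u-S_0|\le\varepsilon g(|x|)$. Hence $|u|\le g(|x|)$ and, for any unit vector $z$,
$$2u(0)-u(z)-u(-z)\ge g(0)-4\varepsilon g(1)>0 .$$
So $u$ is not affine. Since every polynomial in $L_\alpha$ is affine, $u$ is not a polynomial. \hfill$\Box$
\bigskip

{\bf The Proof of Theorem \ref{t5}.} If $\Delta u=0$, then $\Delta_Ru=0$ by the mean value property.

Conversely, suppose that $\Delta_Ru\to0$, and let $v=\rho*u$. Then $\Delta_Rv\to0$ locally uniformly. Fix $x_0$, and let $w(x)$ be the mean of $v-v(x_0)$ over the sphere with center $x_0$ and radius $|x|$. The function $w$ is smooth and radial, $w(0)=0$, and $\Delta_Rw\to0$ locally uniformly. It suffices to prove that $w\equiv0$. Indeed, $v$ then has the mean value property for every $\rho$, and so $\Delta u=0$.

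Since $\Delta_Rw(0)$ converges, the function $\Phi(R)=\int_1^Rw(r)r^{-1-\alpha}dr$ is bounded on $[1,\infty)$. Writing $w=r^{1+\alpha}\Phi'$ for $r>1$ and integrating by parts in $r$, we obtain
\begin{equation}\label{star}
\Big|\int w\varphi\Big|\le C\int(1+|x|)^{1+\alpha}(|\varphi|+|\nabla\varphi|)\,dx,\qquad\varphi\in C_c^1 .
\end{equation}
So $w$ is a tempered distribution. The pairing $\langle w,\varphi\rangle$ extends continuously to all $\varphi\in C^1$ for which the right side of (\ref{star}) is finite.

Take $\chi\in C_c^\infty((1,2))$ with $\int\chi=1$, and put $A_R=\int\chi(s)\Delta_{sR}\,ds$. Let $A_\infty$ be the untruncated operator. The kernels $k_R$ of these operators coincide in $B_1$ and satisfy $|\nabla^ik_R(y)|\le C_i|y|^{-n-\alpha-i}$, uniformly for $1\le R\le\infty$. Split off the part of the kernel near the origin with a smooth cutoff, and let $\Delta$ fall on the remaining part. For every Schwartz function $\varphi$, this gives
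$$|A_R\Delta\varphi|+|\nabla A_R\Delta\varphi|\le C[\varphi]\,(1+|x|)^{-n-\alpha-2},$$
where $[\varphi]$ is a fixed Schwartz seminorm. By (\ref{star}) and dominated convergence,
$$\langle w,A_\infty\Delta\varphi\rangle=\lim_{R\to\infty}\int(A_Rw)\,\Delta\varphi=0,\qquad\varphi\in C_c^\infty .$$
By density, $\langle w,A_\infty\Delta\varphi\rangle=0$ for all Schwartz functions $\varphi$.

The symbol of $A_\infty\Delta$ is a nonzero multiple of $|\xi|^{2+\alpha}$, which is smooth and nonzero away from the origin. Hence $\widehat w$ is supported at the origin, and $w$ is a polynomial. Being radial with $w(0)=0$, it is a linear combination of $|x|^2,|x|^4,\dots$ Since $\alpha<2$ and $\Phi$ is bounded, $w\equiv0$. \hfill$\Box$

\end{document}
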